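\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,times,enumerate}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Down}{\mathsf{Down}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}{Property}
\newtheorem{definition}{Definition}

\begin{document}

\title{Tight Bounds for Distributed Subgraph Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The subgraph-freeness problem asks the nodes of an $n$-node network to decide whether the network contains a fixed pattern graph $H$. Fischer, Gonen and Oshman showed that some patterns require a superlinear number of rounds in the \CONGEST\ model. For the hardest pattern on $h$ vertices, the best bounds since then have had exponents $2-(4+o(1))/h$ from below and $2-2/(3h+1)$ from above.

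We close this gap. For every $h\ge 10$, the hardest $h$-vertex pattern has round complexity
\[
\Theta\left(n^{2-\frac{2}{\lfloor h/2\rfloor-2}}\big/\log n\right),
\]
and for $5\le h\le 9$ it has complexity $\widetilde\Theta(n)$. This holds for both induced and non-induced copies. The algorithm is deterministic, while the lower bound applies to randomized algorithms, even when the pattern and the network have diameter 3. In particular, the smallest patterns whose exponent exceeds 1 have exactly ten vertices.
\end{abstract}

\section{Introduction}

In the \emph{$H$-freeness} problem, the nodes of a network must decide whether the network contains a copy of a given graph $H$. For a connected $H$ of constant size, a constant number of rounds suffices if messages may be arbitrarily long. In the \CONGEST\ model an edge carries only $B$ bits per round, and the problem can be much harder.

Fischer, Gonen and Oshman~\cite{FGO17} (see also~\cite{FGKO18}) constructed, for each $k\ge2$, a pattern on $6k+O(1)$ vertices that requires $\Omega(n^{2-1/k}/(Bk))$ rounds. Korhonen and Nikabadi~\cite{KN21} reached the same exponent with $4k+O(1)$ vertices. In the other direction, Eden, Fiat, Fischer, Kuhn and Oshman~\cite{EFFKO} gave a randomized algorithm that detects any $h$-vertex pattern in $n^{2-2/(3h+1)+o(1)}$ rounds, and this has remained the best general algorithm (see~\cite{CE26}). The worst-case exponent is therefore $2-\Theta(1/h)$, but the two bounds differ by a polynomial factor for every $h$. So \emph{how many rounds does the hardest pattern on $h$ vertices require?}

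We answer this question for every $h\ge5$.

\begin{theorem}\label{thm:main}
Fix $h$, and let $B=\Theta(\log n)$. The largest round complexity of $H$-freeness over all graphs $H$ on $h$ vertices is
\[
\Theta\left(n^{2-\frac{2}{\lfloor h/2\rfloor-2}}\big/B\right)\quad\text{if } h\ge10,
\qquad\qquad
\widetilde\Theta(n)\quad\text{if } 5\le h\le 9 .
\]
This holds for deterministic and for randomized algorithms, and also for induced $H$-freeness.
\end{theorem}

For example, the answer for $h=10$ is $\Theta(n^{4/3}/\log n)$, where the previous algorithm had exponent $60/31$. The theorem combines a new lower bound with a new algorithm.

\begin{theorem}\label{thm:lower}
Let $h\ge10$ and $s=\lfloor h/2\rfloor-2$. There is a graph $H$ on $h$ vertices and of diameter 3 such that $H$-freeness and induced $H$-freeness require $\Omega(n^{2-2/s}/(Bs))$ rounds, even for randomized algorithms on networks of diameter 3. The hidden constant is absolute, and $s$ may grow with $n$ as long as $s\le n/100$.
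\end{theorem}

\begin{theorem}\label{thm:upper}
Fix $h$, let $s=\max\set{2,\lfloor h/2\rfloor-2}$, and let $B\ge\log n$. For every graph $H$ on $h$ vertices, $H$-freeness and induced $H$-freeness can be solved deterministically in $O(n^{2-2/s}/B+n\log^3 n)$ rounds.
\end{theorem}

If $B<\log n$, splitting messages gives $O(n^{2-2/s}/B+n\log^4n)$ rounds. Hence, for $h\ge10$, the two bounds match up to a constant factor for every polylogarithmic bandwidth.

To deduce Theorem~\ref{thm:main} we only need to add a lower bound of $\widetilde\Omega(n)$ for $5\le h\le9$, and this is known. In the induced case it holds for the cycle $C_h$~\cite{LM21}. In the non-induced case it holds for $C_5$~\cite{DKO14}. It extends to $C_5$ with a pendant path of $h-5$ vertices, by having each node simulate such a path attached to itself.

Le Gall and Miyamoto~\cite{LM21} asked whether their lower bound for short induced cycles can be improved; no near-linear algorithm was known even for induced $C_5$. Theorem~\ref{thm:upper} shows that their bound is tight up to polylogarithmic factors.

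\begin{corollary}
For $5\le h\le 9$, the round complexity of induced $C_h$-freeness is $\widetilde\Theta(n)$.
\end{corollary}

Neither diameter in Theorem~\ref{thm:lower} can be reduced. For networks of diameter 2, Miyamoto~\cite{Miy24} gave an $\widetilde O(n)$-round algorithm for every pattern. For patterns of diameter 2, our algorithm gives the following.

\begin{corollary}\label{cor:diam}
If $H$ has diameter at most 2 and $B\ge\log n$, then $H$-freeness and induced $H$-freeness can be solved deterministically in $O(n\log^3n)$ rounds.
\end{corollary}

Our results concern the hardest pattern of each size. They leave a polylogarithmic gap for $5\le h\le9$, and they do not resolve sublinear cases such as the triangle.

\subsection{Overview of the Proofs}

The exponent can be seen on a single cut. Suppose that $h\ge10$, and that the network consists of two sides joined by $\delta$ edges. Any copy of $H$ has at most $\lfloor h/2\rfloor=s+2$ vertices on one of the sides. If at most one of these vertices lies away from the cut, then all edges of this piece touch an endpoint of a cut edge, and such edges are described by $O(n\delta)$ bits. Otherwise the piece has at most $s$ vertices on the cut, and the possible pieces are described by a table of $O(\delta^s)$ bits. Alternatively, a side can send its entire adjacency matrix. So the number of bits that each cut edge has to carry is
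\[
O\left(n+\min\set{\delta^{s-1},\,n^2/\delta}\right)=O(n^{2-2/s}),
\]
and the worst case is $\delta=n^{2/s}$.

The lower bound shows that this worst case occurs. We follow the reduction from set disjointness of~\cite{FGO17}: an input bit is an edge between two ``endpoints'', and its index is encoded by the cut edges that the copy of $H$ uses. The difficulty is that all $2s+4$ vertices of the pattern are needed for this encoding. None is left for the cliques or triangles with which earlier constructions mark the parts of the pattern. We instead arrange for ten of the encoding vertices to form a 4-critical graph, which has essentially one way to map into the network.

The algorithm shows that a general network is no harder than a single cut. We decompose the network into a hierarchy of clusters of logarithmic depth. Each cluster has a center, and the number of edge-disjoint paths from this center to the center of the parent cluster is at least a constant fraction of the number of edges leaving the cluster. A cluster $P$ can therefore report to its parent as if across a single cut, at a cost of $O(|P|^{2-2/s})$ bits per path. For $s\ge3$ these costs sum geometrically. The main technical step is to find the clusters and the paths in near-linear time, although the network may have $\Theta(n^2)$ edges.

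\subsection{Related Work}

Subgraph detection in \CONGEST\ is surveyed in~\cite{CH}. Odd cycles of length at least 5 have near-linear complexity~\cite{DKO14,KR17}, while cliques of constant size can be listed in sublinear time~\cite{CCLL21}. The first near-quadratic lower bounds in the model are due to~\cite{CKP17}, which builds on the bit gadget of~\cite{ACK16}. Apart from the constructions of~\cite{FGO17,KN21}, lower bounds of the form $\widetilde\Omega(n^{2-1/k})$ are known for induced cycles~\cite{LM21} and induced paths~\cite{Miy24} on $\Theta(k)$ vertices. Near-linear algorithms for induced $P_5$ and $P_6$ appear in~\cite{Miy24,CE26}; Theorem~\ref{thm:upper} gives one for every induced path up to $P_9$.

Our lower bound takes its outline from~\cite{FGO17}. Spending only two pattern vertices per cut edge, which gives the leading term $4/h$, already appears in~\cite{KN21}. What is new is the removal of all other overhead, and the treatment of an odd number of cut edges. Our ten-vertex graph has the classical structure of a critical graph with a smallest possible edge cut~\cite{Toft74}.

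The algorithm of~\cite{EFFKO} also gathers well-connected parts of the network and combines partial copies of $H$. It is based on expander decomposition, whereas ours is based on minimum cuts. Sending all edges that touch the endpoints of a cut is an idea from the two-party protocols of~\cite{CK18,LM21}. Tree packings were used for fast broadcast in highly connected networks in~\cite{CGK14,CCDGL24}; we need packings that adapt to the connectivity of each individual node. We also use the forest decomposition of Nagamochi and Ibaraki~\cite{NI92}, and the merge-and-reduce method that is standard in streaming algorithms.

\section{Preliminaries}

\paragraph{Notation.}
The network is a connected simple graph $G=(V,E)$ on $n$ nodes. We write $[n]=\set{1,\ldots,n}$ and $P-c=P\setminus\set{c}$. For a graph $F$, possibly weighted, $\delta_F(X)$ is the total weight of the edges with exactly one end in $X$. We let $\lambda_F(x,y)$ be the minimum of $\delta_F(X)$ over sets $X$ with $x\in X$ and $y\notin X$, and we call a minimizer a \emph{minimum $x$--$y$ cut}. We abbreviate $\delta=\delta_G$, and $e(X,Y)$ is the number of edges of $G$ between disjoint sets $X$ and $Y$.

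\paragraph{The \CONGEST\ model.}
Nodes have unique $O(\log n)$-bit identifiers, and initially know only $n$, $H$ and their incident edges. In every synchronous round, each edge carries $B$ bits in each direction; local computation is free. A \emph{word} is a string of $O(\log n)$ bits. By pipelining, $L$ messages can be gathered at the root of a $p$-node tree, or broadcast from it, in $O(L+p)$ rounds~\cite{Pel00}.

\begin{definition}[Subgraph freeness]
An algorithm solves \emph{$H$-freeness} if some node rejects when $G$ has a subgraph isomorphic to $H$, and all nodes accept otherwise. In \emph{induced $H$-freeness} only induced subgraphs count. A randomized algorithm must be correct with probability at least $2/3$.
\end{definition}

\paragraph{Two-party communication complexity.}
In \emph{set disjointness}, Alice and Bob hold subsets $X$ and $Y$ of a universe of size $M$, and must decide whether $X\cap Y=\emptyset$. This requires $\Omega(M)$ bits of communication, even with shared randomness and error probability $1/3$~\cite{KS92,Raz92}.

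\paragraph{Cuts and trees.}
Every cut function satisfies
\begin{align}
\delta_F(X\cap Y)+\delta_F(X\cup Y)&\le\delta_F(X)+\delta_F(Y),\label{eq:sub}\\
\delta_F(X\setminus Y)+\delta_F(Y\setminus X)&\le\delta_F(X)+\delta_F(Y).\label{eq:posi}
\end{align}
We use~\eqref{eq:sub} mostly in the following form.

\begin{lemma}\label{lem:uncross}
If $x\in X\cap Y$, $y\notin Y$ and $\delta_F(X)<\lambda_F(x,y)$, then $\delta_F(X\cup Y)<\delta_F(Y)$.
\end{lemma}
\begin{proof}
The set $X\cap Y$ separates $x$ from $y$, so $\delta_F(X\cap Y)>\delta_F(X)$. Now apply~\eqref{eq:sub}.
\end{proof}

The algorithm relies on three published theorems.

\begin{theorem}[Gomory and Hu~\cite{GH61}]\label{thm:gh}
Every weighted graph $F$ has a tree $T$ on $V(F)$ such that, for each edge $xy$ of $T$, the component of $T-xy$ containing $x$ is a minimum $x$--$y$ cut of $F$. Moreover, for any $w\ne z$, deleting some edge of the $w$--$z$ path of $T$ yields a minimum $w$--$z$ cut.
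\end{theorem}

\begin{theorem}[Bang-Jensen, Frank and Jackson~\cite{BFJ95}]\label{thm:bfj}
Let $F$ be an unweighted graph, $c\in V(F)$ and $k\ge1$. There are $k$ trees in $F$, not necessarily spanning, rooted at $c$ and directed away from it, such that no two use an edge in the same direction and each $w\neq c$ lies in exactly $\min\set{k,\lambda_F(w,c)}$ of them.
\end{theorem}

We call such a family a \emph{$k$-packing} of $F$. The theorem is proved in~\cite{BFJ95} for digraphs in which every non-root vertex has in-degree at least its out-degree. We have stated the case where each edge of $F$ is replaced by two opposite arcs.

\begin{theorem}[Batson, Spielman and Srivastava~\cite{BSS12}]\label{thm:bss}
For every weighted graph $F$ on $n$ vertices and every $\epsilon\in(0,1)$, there is a reweighted subgraph $F'$ with $O(n/\epsilon^2)$ edges such that $\delta_F(X)\le\delta_{F'}(X)\le(1+\epsilon)\delta_F(X)$ for all $X$.
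\end{theorem}

\section{The Lower Bound}

For each $s\ge3$ we construct a pattern $H_s$ on $2s+4$ vertices and a pattern $H_s^+$ on $2s+5$ vertices. One family of networks will be hard for both.

\subsection{Informal Description of $H_s$}

The pattern has an unprimed side, for Alice, and a primed side, for Bob. Each side consists of two adjacent \emph{endpoints} and $s$ \emph{ports}, and a matching joins the ports of the two sides.

In the network, each endpoint has $\Theta(n)$ candidates and each port has about $n^{2/s}$. The first port encodes part of the index of the first endpoint, and the second port does the same for the second endpoint. Every other port encodes one digit of each index; this is what allows $s$ to be odd.

The two sides are wired differently. In a proper 3-coloring, Alice's side forces all its ports to have the same color, while Bob's side forces its ports to use all three colors. These requirements conflict across the matching, and the conflict pins down any copy of the pattern.

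\subsection{Formal Definition of $H_s$}

The vertices of $H_s$ are the endpoints $a,b,a',b'$ and the ports $u_1,\ldots,u_s,u'_1,\ldots,u'_s$. Its edges are:
\begin{enumerate}[(E1)]
\item $ab$ and $a'b'$;
\item $u_\ell u'_\ell$ for each $\ell\in[s]$;
\item $au_\ell$ and $bu_\ell$ for each $\ell\in[s]$;
\item $a'u'_1$ and $b'u'_2$, and for each $\ell\ge3$ the edges from $u'_\ell$ to $u'_1,a',b',u'_2$.
\end{enumerate}
The graph $H_s^+$ has one more vertex, which is adjacent to $u'_3,\ldots,u'_s$.

We regard $H_3$ as a subgraph of $H_s$. Let $\alpha$ be the automorphism of $H_s$ that swaps $a$ with $b$. Let $\beta$ be the one that swaps $a'$ with $b'$, $u_1$ with $u_2$, and $u'_1$ with $u'_2$. Both restrict to automorphisms of $H_3$.

\begin{property}
The graphs $H_s$ and $H_s^+$ have diameter 3.
\end{property}
\begin{proof}
Each side has diameter 2, where we count the extra vertex of $H_s^+$ on the primed side. Every primed port is within distance 2 of $a$ and $b$, and hence within distance 3 of every unprimed port. Every other vertex on the primed side is adjacent to $u'_3$ and within distance 2 of all primed ports, so it is within distance 3 of the whole unprimed side. The distance from $a$ to $a'$ is 3.
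\end{proof}

\begin{property}\label{prop:core}
The only homomorphisms from $H_3$ to itself are the identity, $\alpha$, $\beta$ and $\alpha\beta$.
\end{property}
\begin{proof}
The primed side of $H_3$ is the path $u'_1a'b'u'_2$ together with the vertex $u'_3$, which is adjacent to the whole path. It is 3-colorable, and every 3-coloring gives $u'_1,u'_2,u'_3$ distinct colors. A 3-coloring of the unprimed side gives $u_1,u_2,u_3$ the same color. By (E2), $H_3$ is not 3-colorable.

However, it becomes 3-colorable when any vertex is deleted:
\begin{itemize}
\item If $u_\ell$ or $u'_\ell$ is deleted, take a 3-coloring of the full primed side. Give the unprimed ports the color of $u'_\ell$, and give $a,b$ the other two colors.
\item If $a$ is deleted, color the primed side and $b$. Each unprimed port has degree 2 and can then be colored.
\item If $a'$ is deleted, color the triangle $b'u'_2u'_3$ and give $u'_1$ the color of $u'_2$. Give the unprimed ports the color of $b'$, and give $a,b$ the other two colors.
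\end{itemize}
The cases of $b$ and $b'$ are symmetric. A homomorphism from $H_3$ to itself is therefore onto, and so it is an automorphism.

The only vertex of degree 5 is $u'_3$, and the only vertices of degree 4 are $a$ and $b$. So an automorphism fixes $u'_3$, and preserves $\set{a,b}$ and their common neighborhood $\set{u_1,u_2,u_3}$. It must then fix or reverse the path $u'_1a'b'u'_2$, and this determines its action on $u_1,u_2,u_3$.
\end{proof}

\subsection{The Lower Bound Family $\mathcal{G}_{s,n}$}

Let $n$ be sufficiently large and $3\le s\le n/100$. Put $N=\lfloor n/8\rfloor$ and $m=\lceil N^{1/s}\rceil$. Since $m^s\ge N$, we can fix an injective encoding
\[
i\mapsto\big(r_0(i),r_3(i),r_4(i),\ldots,r_s(i)\big)\in[m^2]\times[m]^{s-2},\qquad i\in[N].
\]

\begin{definition}[The graph family $\mathcal{G}_{s,n}$]
The family contains a graph $G_{X,Y}$ for each pair $X,Y\subseteq[N]^2$. Its \emph{main vertices} are:
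\begin{itemize}
\item $(a,i)$, $(b,i)$, $(a',i)$ and $(b',i)$, for $i\in[N]$;
\item $(u_t,p)$ and $(u'_t,p)$, for $t\in\set{1,2}$ and $p\in[m^2]$;
\item $(u_3,\ell,p,q)$ and $(u'_3,\ell,p,q)$, for $3\le\ell\le s$ and $p,q\in[m]$.
\end{itemize}
The first coordinate of a main vertex is its \emph{class}. The edges among the main vertices are as follows, where free indices take all possible values.
\begin{enumerate}[(G1)]
\item $(a,i)$ is joined to $(b,j)$ if $(i,j)\in X$, and $(a',i)$ is joined to $(b',j)$ if $(i,j)\in Y$.
\item Each vertex of class $u_t$ is joined to its \emph{twin}, the vertex of class $u'_t$ with the same remaining coordinates.
\item $(a,i)$ is joined to $(u_1,r_0(i))$, to $(u_2,p)$ and to $(u_3,\ell,r_\ell(i),q)$.\\
$(b,j)$ is joined to $(u_1,p)$, to $(u_2,r_0(j))$ and to $(u_3,\ell,p,r_\ell(j))$.
\item $(a',i)$ is joined to $(u'_1,r_0(i))$ and to $(u'_3,\ell,r_\ell(i),q)$.\\
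$(b',j)$ is joined to $(u'_2,r_0(j))$ and to $(u'_3,\ell,p,r_\ell(j))$.\\
Every vertex of class $u'_3$ is joined to every vertex of classes $u'_1$ and $u'_2$.
\end{enumerate}
The remaining vertices are \emph{auxiliary}. For each ordered pair $(C,D)$ of distinct classes there is a vertex $g_{C,D}$, joined to $g_{D,C}$ and to all of class $C$. One further vertex $g$ is joined to every $g_{C,D}$. Finally, pendant vertices are attached to $g$ until there are exactly $n$ vertices.
\end{definition}

The padding is possible. Before it is added there are $4N+2sm^2+91\le n/2+8sn^{2/s}+91$ vertices. This is at most $n$, because $sn^{2/s}$ is convex in $s$ and is at most $(1+o(1))n/100$ at both ends of the range. Note also that mapping each main vertex to its class is a homomorphism into $H_3$.

\begin{property}
Every graph in $\mathcal{G}_{s,n}$ has diameter 3.
\end{property}
\begin{proof}
Main vertices in the same class have a common auxiliary neighbor. Main vertices in distinct classes $C,D$ are connected through $g_{C,D}$ and $g_{D,C}$. The vertex $g$ is within distance 2 of every vertex, and is adjacent to all other auxiliary vertices. Finally, $(a,1)$ and $(a',1)$ are at distance more than 2.
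\end{proof}

\begin{property}\label{prop:aux}
A copy of $H_s$ in $G_{X,Y}$ contains only main vertices.
\end{property}
\begin{proof}
Every vertex of $H_s$ lies in a triangle that shares an edge with another triangle. Since each class is an independent set, the only triangles of $G_{X,Y}$ through an auxiliary vertex are those of the form $\set{g,g_{C,D},g_{D,C}}$. None of these shares an edge with another triangle.
\end{proof}

\begin{lemma}\label{lem:family}
If $X\cap Y\ne\emptyset$, then $G_{X,Y}$ contains induced copies of $H_s$ and $H_s^+$. If $X\cap Y=\emptyset$, then it contains no copy of either, induced or not.
\end{lemma}
\begin{proof}
Suppose first that $(i,j)\in X\cap Y$. Map
\begin{gather*}
a\mapsto(a,i),\qquad b\mapsto(b,j),\qquad u_1\mapsto(u_1,r_0(i)),\qquad u_2\mapsto(u_2,r_0(j)),\\
u_\ell\mapsto(u_3,\ell,r_\ell(i),r_\ell(j))\quad\text{for }\ell\ge3,
\end{gather*}
and map the primed vertices in the same way. Edges of type (E1)--(E4) go to edges of type (G1)--(G4), respectively. Edges between main vertices only join classes that are adjacent in $H_3$, and the classes $u_3$ and $u'_3$ are joined only by twins. So this copy of $H_s$ is induced. Adding a vertex $g_{C,D}$ with $C=u'_3$ gives an induced copy of $H_s^+$.

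For the other direction, since $H_s\subseteq H_s^+$, it suffices to show that an embedding $\sigma$ of $H_s$ implies $X\cap Y\ne\emptyset$. By Property~\ref{prop:aux}, $\sigma$ uses only main vertices. Restricting $\sigma$ to $H_3$ and taking classes gives a homomorphism from $H_3$ to itself. By Property~\ref{prop:core}, after composing $\sigma$ with an automorphism of $H_s$ we may assume that this homomorphism is the identity. Thus
\[
\sigma(a)=(a,i),\quad\sigma(b)=(b,j),\quad\sigma(a')=(a',i'),\quad\sigma(b')=(b',j'),
\]
where $(i,j)\in X$ and $(i',j')\in Y$. We show that $i=i'$ and $j=j'$.

The vertex $\sigma(u_1)$ has class $u_1$ and is adjacent to $(a,i)$, so it is $(u_1,r_0(i))$. Likewise $\sigma(u'_1)=(u'_1,r_0(i'))$. These two vertices are adjacent, so $r_0(i)=r_0(i')$. The same argument for $u_2$ gives $r_0(j)=r_0(j')$.

The vertices $(a',i')$ and $(b',j')$ have exactly $s-2$ common main neighbors, namely the vertices $(u'_3,\ell,r_\ell(i'),r_\ell(j'))$ for $3\le\ell\le s$. These must be the images of $u'_3,\ldots,u'_s$, in some order. By (E2) and (E3), each of them has a main neighbor that is adjacent to both $(a,i)$ and $(b,j)$. This neighbor has an unprimed class, so it is the twin $(u_3,\ell,r_\ell(i'),r_\ell(j'))$. By (G3), we get $r_\ell(i)=r_\ell(i')$ and $r_\ell(j)=r_\ell(j')$ for every $\ell\ge3$. The encoding is injective, so $(i,j)=(i',j')\in X\cap Y$.
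\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $H=H_s$ if $h$ is even, and $H=H_s^+$ if $h$ is odd. Given an $R$-round algorithm for either version of the problem, Alice and Bob solve disjointness on $[N]^2$ by simulating it on $G_{X,Y}$.

Alice simulates the unprimed classes, the vertices $g_{C,D}$ with $C$ unprimed, and $g$ with its pendant neighbors. Bob simulates the rest. The edges at Alice's nodes depend only on $X$, and those at Bob's nodes depend only on $Y$. The cut between them consists of the $sm^2$ edges of (G2) and $O(1)$ edges between auxiliary vertices. So each round costs $O(sn^{2/s}B)$ bits. At the end, each player announces whether one of its nodes rejected. By Lemma~\ref{lem:family}, this decides whether $X\cap Y=\emptyset$. Hence $R\cdot sn^{2/s}B=\Omega(N^2)=\Omega(n^2)$.
\end{proof}

\section{The Upper Bound}

Throughout this section $B\ge\log n$, the integer $s\ge2$ is a constant, and $\lfloor h/2\rfloor\le s+2$. Hidden constants may depend on $s$. In $O(n)$ rounds the nodes build a spanning tree, rename themselves $1,\ldots,n$ in its depth-first order, and tell their neighbors their new names. The \emph{row} of a node is its $n$-bit adjacency vector.

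\subsection{Informal Description of the Algorithm}

\paragraph{Routing.}
We first show that a node $c$ can set up $\lambda_G(w,c)$ parallel routes to every other node $w$ in near-linear time. It cannot afford to learn the whole graph, so it alternates between using its current routes to learn more edges, and using the new edges to double the number of routes. The edges that it never learns lie inside regions that are much better connected internally than they are to $c$. As a result, $c$ can compute exactly all the minimum cuts that we need.

\paragraph{Clusters.}
Using these cuts, we split the network recursively. Each cluster does all its work on its own edges, so disjoint clusters run in parallel. An approximate Gomory--Hu tree, known to all nodes, keeps the recursion balanced.

\paragraph{Tables.}
A cluster with a small boundary replaces its interior by a table of the small subgraphs that it contains. Information flows up the hierarchy, and then tables for the complements of these clusters flow down. A copy of $H$ is found by the smallest such cluster that contains more than half of it.

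\subsection{Routing to a Single Node}

\begin{lemma}\label{lem:learn}
Let $\Gamma$ be a connected subnetwork with at most $p$ nodes, let $c$ be one of its nodes, and write $\lambda(w)=\lambda_\Gamma(w,c)$. There is a deterministic $O(p\log^2p)$-round procedure in $\Gamma$ with the following guarantees.
\begin{enumerate}[(a)]
\item The node $c$ learns a spanning subgraph $F$ of $\Gamma$. It contains all edges at $c$, and every edge $xy$ of $\Gamma$ that is missing from $F$ satisfies $\lambda(x)=\lambda(y)$ and $\lambda_F(x,y)>12\lambda(x)$.
\item Afterwards, given messages of $M_w\le\mathrm{poly}(n)$ bits, one for each $w\ne c$, the node $c$ can send them to, or receive them from, the respective nodes in
\[
O\Big(p+\sum_{w\ne c}\frac{M_w}{B\lambda(w)}\Big)\text{ rounds}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Initially $F$ is a BFS tree rooted at $c$, which $c$ learns in $O(p)$ rounds. We run a stage for each power of two $\kappa\le p$, in increasing order. At the start of stage $\kappa$, a $\kappa$-packing is \emph{installed} in which each $w\ne c$ lies in exactly $\min\set{\kappa,\lambda(w)}$ trees. By this we mean that $c$ knows the packing, and every node knows its parent and children in each tree. For $\kappa=1$ the BFS tree serves. All trees of a packing can be used at the same time, so in $O(p)$ rounds $c$ can exchange $O(\min\set{\kappa,\lambda(w)})$ words with every $w$.

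\medskip\noindent\emph{Learning edges.}
Let $k=24\kappa$, and let $A$ be the set of nodes $w\ne c$ with $\lambda(w)\ge\kappa$. These are the nodes that lie in all $\kappa$ trees. Partition $A$ into \emph{groups}, where $x$ and $y$ are in the same group if $\lambda_F(x,y)>k$. Call an edge \emph{open} if it is missing from $F$ and joins two different groups. Call a group \emph{active} if it is incident to an open edge.

We repeat the following step. The node $c$ tells each node of $A$ its group, and neighbors exchange this information. Each node of $A$ then reports $8k$ of its open edges to $c$, or all of them if it has fewer. The reported edges are added to $F$, and their other ends are informed. A step takes $O(p)$ rounds.

We claim that a step reduces the number of active groups from $t$ to at most $3t/4$. Let $J$ be the multigraph that the reported edges form on the $t$ active groups. Remove a maximal spanning forest from $J$, $k$ times in succession, and let $J_0$ be the set of at most $kt$ removed edges. The ends of an edge outside $J_0$ are joined by $k+1$ edge-disjoint paths in $J$. A cut with at most $k$ edges in the new $F$ splits no old group, so it cannot separate these ends. Thus every reported edge outside $J_0$ lies within a new group.

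Groups only merge, so an edge that is open after the step was open before it and was not reported. Each new active group therefore contains an old active group that reported at least $8k$ edges. If it contains no other old active group, then all these edges belong to $J_0$. There are at most $2kt/(8k)=t/4$ new groups of this kind. At most $t/2$ new groups contain two or more old active groups, and the claim follows.

After $O(\log p)$ steps no edge is open. Now let $xy$ be any missing edge, and put $\mu=\min\set{\lambda(x),\lambda(y)}$. Let $\kappa'$ be the largest power of two that is at most $\min\set{\mu,\kappa}$. Stage $\kappa'$ ensured that
\begin{equation}\label{eq:inv}
\lambda_F(x,y)>24\kappa'\ge12\min\set{\mu,2\kappa}.
\end{equation}
If $\mu<2\kappa$, it follows that $\lambda(x)=\lambda(y)=\mu$. Indeed, a cut of $\Gamma$ with $\mu$ edges that separates one of $x,y$ from $c$ is too small to separate $x$ from $y$.

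\medskip\noindent\emph{Doubling the packing.}
We next show that $\min\set{2\kappa,\lambda_F(w,c)}=\min\set{2\kappa,\lambda(w)}$ for every $w\neq c$. Let $Y$ be a minimum $w$--$c$ cut of $F$, and suppose that $\delta_F(Y)<2\kappa$. Assume that a missing edge $xy$ has $x\in Y$ and $y\notin Y$. Then $\lambda_F(x,y)<2\kappa$, so~\eqref{eq:inv} gives $\mu<2\kappa$ and $\lambda_F(x,y)>\mu=\lambda(x)$. Applying Lemma~\ref{lem:uncross} with a minimum $x$--$c$ cut $X$ of $\Gamma$, we get $\delta_F(X\cup Y)<\delta_F(Y)$. This contradicts the choice of $Y$. So no missing edge leaves $Y$, and $\lambda_F(w,c)=\delta_\Gamma(Y)\ge\lambda(w)$, as required.

The node $c$ now computes a $2\kappa$-packing of $F$ by Theorem~\ref{thm:bfj}. Using the old packing, it sends each $w$ its at most $2\min\set{\kappa,\lambda(w)}$ pairs of a tree number and a parent. Each node then notifies its new parents, with one word per edge. This installs the new packing in $O(p)$ rounds and ends the stage.

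\medskip
There are $O(\log p)$ stages, each of $O(p\log p)$ rounds. In the last stage $2\kappa>p>\lambda(w)$ for all $w$, so~\eqref{eq:inv} gives~(a), and each $w$ ends up in $\lambda(w)$ trees. For~(b), split the message of $w$ into $B$-bit packets, label each with $w$ and its position, and spread the packets evenly over these trees. Each tree carries at most $p+\sum_wM_w/(B\lambda(w))$ packets of $O(B)$ bits, which we pipeline.
\end{proof}

\subsection{The Cluster Hierarchy}

\begin{definition}[Cluster]
A \emph{cluster} is a set $P\subseteq V$ with a \emph{center} $c\in P$, such that $\delta(X)\ge\delta(P)$ whenever $c\in X\subseteq P$.
\end{definition}

For example, $V$ is a cluster with any center. When a cluster $(P,c)$ is understood, we write $\lambda(w)=\lambda_{G[P]}(w,c)$ and $d(S)=e(S,V\setminus P)$ for $S\subseteq P$.

\begin{property}\label{prop:cluster}
In a cluster $(P,c)$, every $S\subseteq P-c$ satisfies $d(S)\le e(S,P\setminus S)$. Consequently $G[P]$ is connected, and every $w\in P-c$ lies in a set $Y_w\subseteq P-c$ with $\delta(Y_w)\le2\lambda(w)$.
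\end{property}
\begin{proof}
We have $\delta(P)\le\delta(P\setminus S)=\delta(P)-d(S)+e(S,P\setminus S)$, which is the first claim. It implies $\delta(S)\le2e(S,P\setminus S)$. Since $G$ is connected, so is $G[P]$. For $Y_w$, take a minimum $w$--$c$ cut of $G[P]$.
\end{proof}

To \emph{prepare} a cluster, we run Lemma~\ref{lem:learn} on $G[P]$, and then each $w\in P$ sends $d(\set{w})$ to $c$. In the next two lemmas, $F$ is the subgraph of $G[P]$ that $c$ has learned.

\begin{lemma}\label{lem:rows}
The center of a prepared cluster $P$ can learn, in $O(n)$ rounds, the rows of all nodes outside $P$ that have a neighbor in $P$. Disjoint clusters can do this in parallel.
\end{lemma}
\begin{proof}
Let $Y\subseteq P-c$ minimize $\delta_F(Y)-d(Y)$. Suppose that a missing edge $xy$ of $G[P]$ has $x\in Y$ and $y\notin Y$, and let $X$ be a minimum $x$--$c$ cut of $G[P]$. By Lemmas~\ref{lem:learn}(a) and~\ref{lem:uncross}, $\delta_F(X\cup Y)<\delta_F(Y)$. Also $d(X\cup Y)\ge d(Y)$, so we contradict the choice of $Y$. Hence $\delta_F(Y)=e(Y,P\setminus Y)$, and the minimum is nonnegative by Property~\ref{prop:cluster}.

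By the max-flow min-cut theorem, $F$ contains edge-disjoint simple paths to $c$, of which $d(\set{w})$ start at each $w\in P-c$. The center computes such paths. At most $\lambda(w)$ of them contain $w$, so the center can tell each node its predecessor and successor on each path in $O(|P|)$ rounds, by Lemma~\ref{lem:learn}(b). Now, for every edge leaving $P$, the outer end sends its name and row across the edge. Each such message is then pipelined to $c$ along its own path.
\end{proof}

Call a set $R\subseteq P-c$ \emph{admissible} if every $x\in R$ lies in a set $X\subseteq R$ with $\delta(X)\le12\lambda(x)$. By Property~\ref{prop:cluster}, $P-c$ itself is admissible.

\begin{lemma}\label{lem:admissible}
Let $(P,c)$ be a prepared cluster, and let $R\subseteq P-c$ be admissible. Without further communication, $c$ can
\begin{enumerate}[(a)]
\item find, for any $w\in R$, a set that minimizes $\delta(Y)$ subject to $w\in Y\subseteq R$; and
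\item partition $R$ into clusters $(P_i,c_i)$ with $\delta(P_i)\le12\lambda(c_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F^+$ be the graph on $V$ that consists of $F$ and all edges of $G$ leaving $P$. For $Y\subseteq P$ we have $\delta_{F^+}(Y)=\delta_F(Y)+d(Y)\le\delta(Y)$, and $c$ knows the value $\delta_{F^+}(Y)$.

Let $Y$ minimize $\delta_{F^+}(Y)$ subject to $w\in Y\subseteq R$. Suppose that a missing edge $xy$ of $G[P]$ has $x\in Y$ and $y\notin Y$. By admissibility there is a set $X$ with $x\in X\subseteq R$ and
\[
\delta_{F^+}(X)\le12\lambda(x)<\lambda_F(x,y)\le\lambda_{F^+}(x,y).
\]
Lemma~\ref{lem:uncross} gives $\delta_{F^+}(X\cup Y)<\delta_{F^+}(Y)$, a contradiction. So $\delta(Y)=\delta_{F^+}(Y)$, and therefore $Y$ also minimizes $\delta$. This proves~(a).

For~(b), contract $V\setminus R$ in $F^+$ to one vertex $\rho$, and compute a Gomory--Hu tree of the result. Let the $P_i$ be the components of this tree minus $\rho$, and let $c_i\in P_i$ be the tree neighbor of $\rho$. By Theorem~\ref{thm:gh}, $P_i$ minimizes $\delta_{F^+}(Y)$ subject to $c_i\in Y\subseteq R$. As we just showed, it then minimizes $\delta(Y)$ as well. So $(P_i,c_i)$ is a cluster, and admissibility gives $\delta(P_i)\le12\lambda(c_i)$.
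\end{proof}

Applying Lemma~\ref{lem:admissible}(b) to $P-c$ could leave one part almost as large as $P$. We use the following tree to avoid this.

\begin{lemma}\label{lem:tree}
In $O(n\log^3n)$ rounds, all nodes can learn a tree $\cT$ on $V$ with the following property. For all $w\ne z$, there is a set $Z\ni w$, contained in a single component of $\cT-z$, with $\delta(Z)\le2\lambda_G(w,z)$.
\end{lemma}
\begin{proof}
Let $L=\lceil\log_2n\rceil$ and $\epsilon=1/(4L)$. For an interval $I\subseteq[n]$, let $G_I$ consist of the edges whose smaller end lies in $I$. After step $j$, the set $[n]$ is divided into intervals of length $2^j$, the last possibly shorter. The last node of each interval $I$ holds a reweighted subgraph $S_I$ of $G_I$, with $O(n/\epsilon^2)$ edges, such that
\[
\delta_{G_I}\le\delta_{S_I}\le(1+\epsilon)^{2j}\delta_{G_I}.
\]
This is trivial for $j=0$. In each step we merge the intervals in consecutive pairs. The first holder of a pair sends its graph to the second, along the depth-first traversal of the spanning tree. Different pairs use disjoint segments of the traversal. The receiver applies Theorem~\ref{thm:bss} to the union of the two graphs, and rounds all weights up to multiples of $\epsilon/n^2$. Rounding keeps empty cuts empty, and adds at most $\epsilon$ to any other cut, whose weight is at least 1. So the invariant is maintained, each weight fits in a word, and a step takes $O(n/\epsilon^2)$ rounds.

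After $L$ steps, node $n$ holds a graph $S$ with $\delta\le\delta_S\le2\delta$. It broadcasts a Gomory--Hu tree $\cT$ of $S$. For $Z$, take the minimum $w$--$z$ cut of $S$ given by Theorem~\ref{thm:gh}.
\end{proof}

\begin{lemma}\label{lem:hierarchy}
In $O(n\log^3n)$ rounds, the nodes can construct a rooted tree of prepared clusters, with root $V$, such that:
\begin{enumerate}[(a)]
\item the children $(P_i,c_i)$ of each cluster $(P,c)$ partition $P-c$, and $\delta(P_i)\le12\lambda_{G[P]}(c_i,c)$;
\item every cluster at depth $j$ has at most $n2^{-(j-1)/2}$ nodes;
\item every node knows all the clusters, their centers, and the values $\delta(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We compute $\cT$, and then split the clusters from the top down.

\medskip\noindent\emph{Splitting a cluster.}
Let $(P,c)$ be a prepared cluster, and let $z\in V$ be any node, which we call the \emph{pivot}. If $z\in P-c$, the center uses Lemma~\ref{lem:admissible}(a) to find a set $U$ that minimizes $\delta(U)$ subject to $z\in U\subseteq P-c$. Then $(U,z)$ is a cluster with $\delta(U)\le2\lambda(z)$, and we make it the \emph{special} child of $P$. If $z\notin P-c$, we put $U=\emptyset$.

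We claim that, for each component $K$ of $\cT-z$, the set $R_K=K\cap((P-c)\setminus U)$ is admissible. Fix $w\in R_K$, and let $Y=Y_w\setminus U$, where $Y_w$ is as in Property~\ref{prop:cluster}. Then $\delta(Y)\le4\lambda(w)$:
\begin{itemize}
\item If $U=\emptyset$, then $Y=Y_w$.
\item If $z\in Y_w$, then $\delta(U)\le\delta(Y_w)$ by the choice of $U$, so $\delta(Y)\le2\delta(Y_w)$ by~\eqref{eq:posi}.
\item If $z\in U\setminus Y_w$, then $\delta(U\setminus Y_w)\ge\delta(U)$ by the choice of $U$, so $\delta(Y)\le\delta(Y_w)$ by~\eqref{eq:posi}.
\end{itemize}
Since $Y$ contains $w$ but not $z$, we have $\lambda_G(w,z)\le4\lambda(w)$. Lemma~\ref{lem:tree} gives a set $Z$ with $w\in Z\subseteq K$ and $\delta(Z)\le8\lambda(w)$. Thus $w\in Y\cap Z\subseteq R_K$, and $\delta(Y\cap Z)\le12\lambda(w)$ by~\eqref{eq:sub}. This proves the claim.

The center partitions each $R_K$ by Lemma~\ref{lem:admissible}(b). The resulting clusters are the \emph{ordinary} children of $P$. This establishes~(a).

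\medskip\noindent\emph{Choosing pivots.}
The root counts as ordinary. For an ordinary cluster $P$, choose $z$ so that every component of $\cT-z$ contains at most $|P|/2$ nodes of $P$; every tree has such a vertex. For a special cluster, choose its own center, which is the pivot of its parent. A special cluster then has no special child. The ordinary children of an ordinary cluster $P$, and all children of its special child, lie in single components of $\cT-z$. So they have at most $|P|/2$ nodes. By induction, an ordinary cluster at depth $j$ has at most $n2^{-j/2}$ nodes, and~(b) follows.

\medskip\noindent\emph{Running time.}
After splitting $P$, its center tells each node which child it belongs to, and neighbors exchange this information. Clusters at the same depth are disjoint, so they are prepared and split in parallel. By~(b) and Lemma~\ref{lem:learn}, all depths together take $O(n\log^2n)$ rounds. Every node is the center of exactly one cluster. To obtain~(c), each node broadcasts the center of its cluster's parent and the number of edges leaving its cluster, which takes $O(n)$ rounds.
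\end{proof}

\subsection{Tables}

For $X\subseteq V$, the \emph{boundary} $\partial X$ is the set of nodes of $X$ that have a neighbor outside $X$, and the \emph{interior} is $X^\circ=X\setminus\partial X$. Note that $|\partial X|\le\delta(X)$, and that $X\subseteq Y$ implies $X^\circ\subseteq Y^\circ$. An edge is \emph{hidden by $X$} if both its ends are in $X^\circ$.

\begin{definition}[Outlines and tables]
Let $X_1,\ldots,X_t$ be disjoint sets of nodes. The \emph{outline} of a tuple of distinct nodes, with respect to these sets, records which pairs of positions hold adjacent nodes, and gives each position a label. The label is the symbol $X_i^\circ$ if the node lies in $X_i^\circ$, and is the name of the node otherwise.

The \emph{table} of a set $X$ is the set of outlines, with respect to $X$ alone, of all tuples in $X$ that have at most $s+2$ entries, at most $s$ of which are in $\partial X$.
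\end{definition}

If $\emptyset\ne X\ne V$, there are $O(\delta(X)^s)$ candidate outlines. So once $\partial X$ is known, the table can be written with $O(\delta(X)^s)$ bits, one per candidate.

\begin{lemma}\label{lem:glue}
Let $X_1,\ldots,X_t$ be disjoint subsets of a set $D\subseteq V$. Suppose that a node knows $D$, the sets $X_i$, their boundaries and their tables, and all edges of $G[D]$ that are not hidden by any $X_i$.
\begin{enumerate}[(a)]
\item It can list the outlines of all tuples in $D$ that have at most $s+2$ entries in each $X_i$.
\item If it also knows a set $X\subseteq D$ and its boundary, and each $X_i$ is contained in $X$ or disjoint from $X$, then it can compute the table of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
First consider a candidate outline with at most $s+2$ positions, all in one set $X_i$. If at most $s$ positions are labelled by names, the table says whether the outline occurs. Otherwise at most one position is labelled $X_i^\circ$. In that case no edge of the tuple can be hidden, so the node can check all possibilities directly.

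Now consider a general candidate. A node of $X_i^\circ$ has no neighbors outside $X_i$, so the interior entries can be chosen separately for each $i$. The candidate therefore occurs if and only if the following conditions hold:
\begin{itemize}
\item the named nodes are distinct and have the prescribed adjacencies among themselves;
\item no position labelled $X_i^\circ$ is prescribed to be adjacent to a position outside $X_i$;
\item for each $i$, the restriction of the candidate to the positions in $X_i$ occurs.
\end{itemize}
The node can check all three conditions, which proves~(a).

In~(b), each $X_i^\circ$ is contained in $X^\circ$ or is disjoint from $X$. So the outline of a tuple with respect to $X_1,\ldots,X_t$ determines whether the tuple lies in $X$ and, if it does, its outline with respect to $X$.
\end{proof}

\subsection{The Algorithm}

From now on, ``cluster'' means a member of the hierarchy of Lemma~\ref{lem:hierarchy}. A cluster $P$ is \emph{sealed} if $\delta(P)^s\le|P|^2$. In particular, the root is sealed. Let $\cS(P)$ be the family of maximal sealed clusters contained in $P$, and let $\cS^-(P)$ be the union of the families $\cS(P_i)$ over the children $P_i$ of $P$. Thus $\cS(P)=\set{P}$ if $P$ is sealed, and $\cS(P)=\cS^-(P)$ otherwise.

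The center of each cluster $P\neq V$ exchanges two messages with the center of its parent:
\begin{itemize}
\item It sends $\Up(P)$. This consists of the edges with an end in $P$ that are not hidden by any member of $\cS(P)$, together with the table of each $Q\in\cS(P)$.
\item It receives $\Down(P)$. This consists of the table of $V\setminus Q$ for each $Q\in\cS(P)$.
\end{itemize}
The edges in $\Up(P)$ include all edges leaving each $Q\in\cS(P)$. They therefore determine the boundaries that are needed to read the tables in both messages.

\begin{property}\label{prop:size}
Both $\Up(P)$ and $\Down(P)$ can be written with $O\big(\delta(P)\cdot(|P|^{2-2/s}+\log n)\big)$ bits.
\end{property}
\begin{proof}
The edges leaving $P$ take $O(\delta(P)\log n)$ bits.

Suppose that $P$ is sealed. The remaining edges touch $\partial P$, so they are described by a matrix of at most $\delta(P)|P|$ bits, and $|P|\le|P|^{2-2/s}$. Each of the two tables has $O(\delta(P)^s)$ bits, and $\delta(P)^{s-1}\le|P|^{2-2/s}$.

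Suppose that $P$ is not sealed. The remaining edges are described by a matrix of $|P|^2$ bits. The members of $\cS(P)$ are sealed and disjoint, so the tables have total size $\sum_QO(\delta(Q)^s)\le\sum_QO(|Q|^2)=O(|P|^2)$. Finally, $|P|^2<\delta(P)|P|^{2-2/s}$ because $P$ is not sealed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The nodes build the hierarchy, and apply Lemma~\ref{lem:rows} to every cluster, one depth at a time. They then make two passes over the hierarchy.

\medskip\noindent\emph{Upward pass.}
Suppose that the center of $P$ has received $\Up(P_i)$ from each child. Together with its own edges, this gives it all edges with an end in $P$ that are not hidden by a member of $\cS^-(P)$, and the tables of these members. If $P$ is not sealed, this is exactly $\Up(P)$. If $P$ is sealed, the center computes the table of $P$ by Lemma~\ref{lem:glue}(b), with $D=X=P$. It then discards the tables of the smaller clusters and the edges hidden by $P$. Any edge hidden by a subset of $P$ is hidden by $P$, so what remains is $\Up(P)$.

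\medskip\noindent\emph{Downward pass.}
If $P$ is not sealed, then $\Down(P)$ is the union of the messages $\Down(P_i)$ for its children, and the center just distributes it. Now suppose that $P$ is sealed. Its center has the table of $V\setminus P$ from $\Down(P)$; for the root this set is empty and no table is needed. It also has the rows of the nodes in $\partial(V\setminus P)$, from Lemma~\ref{lem:rows}. Together with what it learned in the upward pass, this satisfies the hypothesis of Lemma~\ref{lem:glue} for $D=V$ and the disjoint sets
\begin{equation}\label{eq:family}
\cS^-(P)\cup\set{V\setminus P}.
\end{equation}
By part~(b) of that lemma, the center computes the table of $V\setminus Q$ for every $Q\in\cS^-(P)$. It sends these tables to the appropriate children.

\medskip\noindent\emph{Output.}
The center of each sealed cluster $P$ uses Lemma~\ref{lem:glue}(a) to list the outlines of all $h$-tuples that have at most $s+2$ entries in each set of~\eqref{eq:family}. It rejects if the graph of one of these outlines contains $H$ or, in the induced version, is isomorphic to $H$. All other nodes accept.

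Each listed outline comes from a tuple in $G$, so a rejection is always correct. Conversely, let $W$ be the vertex set of a copy of $H$, and let $P$ be a minimal sealed cluster with $|W\cap P|>h/2$. Such a cluster exists because the root is sealed. Every set in~\eqref{eq:family} contains at most $\lfloor h/2\rfloor\le s+2$ nodes of $W$, so the center of $P$ rejects.

\medskip\noindent\emph{Running time.}
Building the hierarchy takes $O(n\log^3n)$ rounds. It has depth $O(\log n)$, so gathering the rows takes $O(n\log n)$ rounds. The center of $P$ exchanges messages with the centers of its children inside $G[P]$. By Lemma~\ref{lem:learn}(b), Lemma~\ref{lem:hierarchy}(a) and Property~\ref{prop:size}, the number of rounds this takes is
\[
O\Big(|P|+\sum_i\frac{\delta(P_i)\,(|P_i|^{2-2/s}+\log n)}{B\,\lambda_{G[P]}(c_i,c)}\Big)
=O\Big(|P|+\sum_i\frac{|P_i|^{2-2/s}}{B}\Big)
=O\Big(|P|+\frac{|P|^{2-2/s}}{B}\Big).
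\]
The last step uses $2-2/s\ge1$. Clusters at the same depth work in parallel, and by Lemma~\ref{lem:hierarchy}(b) the bound decreases geometrically with the depth. So the two passes take $O(n+n^{2-2/s}/B)$ rounds in total.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diam}]
Run the two passes with $s=2$, regardless of the size of $H$. This takes $O(n\log^3n)$ rounds. The center of each sealed cluster $P$ now looks for a copy of $H$ that avoids the interiors of the sets in~\eqref{eq:family}. It knows all edges among the nodes outside these interiors.

Let $W$ be the vertex set of a copy of $H$, and let $P$ be a minimal sealed cluster whose interior meets $W$. Such a cluster exists because $V^\circ=V$. Then $W$ avoids $Q^\circ$ for every $Q\in\cS^-(P)$. It also avoids $(V\setminus P)^\circ$, since this set is at distance at least 3 from $P^\circ$. So the center of $P$ finds the copy.
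\end{proof}

\begin{thebibliography}{99}

\bibitem{ACK16}
A.~Abboud, K.~Censor-Hillel and S.~Khoury.
Near-linear lower bounds for distributed distance computations, even in sparse networks.
In \emph{DISC}, 2016.

\bibitem{BFJ95}
J.~Bang-Jensen, A.~Frank and B.~Jackson.
Preserving and increasing local edge-connectivity in mixed graphs.
\emph{SIAM J. Discrete Math.}, 8(2):155--178, 1995.

\bibitem{BSS12}
J.~Batson, D.~A. Spielman and N.~Srivastava.
Twice-Ramanujan sparsifiers.
\emph{SIAM J. Comput.}, 41(6):1704--1721, 2012.

\bibitem{CH}
K.~Censor-Hillel.
Distributed subgraph finding: progress and challenges.
arXiv:2203.06597, revised September 2025.

\bibitem{CCLL21}
K.~Censor-Hillel, Y.-J. Chang, F.~Le~Gall and D.~Leitersdorf.
Tight distributed listing of cliques.
In \emph{SODA}, 2021.

\bibitem{CE26}
K.~Censor-Hillel and J.~Ewaied.
A local-counting approach for distributed induced path detection.
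arXiv:2611.34185, 2026.

\bibitem{CGK14}
K.~Censor-Hillel, M.~Ghaffari and F.~Kuhn.
Distributed connectivity decomposition.
In \emph{PODC}, 2014.

\bibitem{CKP17}
K.~Censor-Hillel, S.~Khoury and A.~Paz.
Quadratic and near-quadratic lower bounds for the CONGEST model.
In \emph{DISC}, 2017.

\bibitem{CCDGL24}
S.~Chandra, Y.-J. Chang, M.~Dory, M.~Ghaffari and D.~Leitersdorf.
Fast broadcast in highly connected networks.
arXiv:2404.12930, 2024.

\bibitem{CK18}
A.~Czumaj and C.~Konrad.
Detecting cliques in CONGEST networks.
In \emph{DISC}, 2018.

\bibitem{DKO14}
A.~Drucker, F.~Kuhn and R.~Oshman.
On the power of the congested clique model.
In \emph{PODC}, 2014.

\bibitem{EFFKO}
T.~Eden, N.~Fiat, O.~Fischer, F.~Kuhn and R.~Oshman.
Sublinear-time distributed algorithms for detecting small cliques and even cycles.
In \emph{DISC}, 2019. Journal version in \emph{Distributed Computing}, 2022.

\bibitem{FGKO18}
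O.~Fischer, T.~Gonen, F.~Kuhn and R.~Oshman.
Possibilities and impossibilities for distributed subgraph detection.
In \emph{SPAA}, 2018.

\bibitem{FGO17}
O.~Fischer, T.~Gonen and R.~Oshman.
Superlinear lower bounds for distributed subgraph detection.
arXiv:1711.06920, 2017.

\bibitem{GH61}
R.~E. Gomory and T.~C. Hu.
Multi-terminal network flows.
\emph{J. SIAM}, 9(4):551--570, 1961.

\bibitem{KS92}
B.~Kalyanasundaram and G.~Schnitger.
The probabilistic communication complexity of set intersection.
\emph{SIAM J. Discrete Math.}, 5(4):545--557, 1992.

\bibitem{KN21}
J.~H. Korhonen and A.~Nikabadi.
Beyond distributed subgraph detection: induced subgraphs, multicolored problems and graph parameters.
arXiv:2109.06561, 2021.

\bibitem{KR17}
J.~H. Korhonen and J.~Rybicki.
Deterministic subgraph detection in broadcast CONGEST.
In \emph{OPODIS}, 2017.

\bibitem{LM21}
F.~Le~Gall and M.~Miyamoto.
Lower bounds for induced cycle detection in distributed computing.
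In \emph{ISAAC}, 2021. arXiv:2110.00741.

\bibitem{Miy24}
M.~Miyamoto.
Distributed complexity of $P_k$-freeness: decision and certification.
arXiv:2410.20353, 2024.

\bibitem{NI92}
H.~Nagamochi and T.~Ibaraki.
A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph.
\emph{Algorithmica}, 7:583--596, 1992.

\bibitem{Pel00}
D.~Peleg.
\emph{Distributed Computing: A Locality-Sensitive Approach}.
SIAM, 2000.

\bibitem{Raz92}
A.~A. Razborov.
On the distributional complexity of disjointness.
\emph{Theoret. Comput. Sci.}, 106(2):385--390, 1992.

\bibitem{Toft74}
B.~Toft.
Colour-critical graphs and hypergraphs.
\emph{J. Combin. Theory Ser. B}, 16:145--161, 1974.

\end{thebibliography}

\end{document}
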